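\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ph}{\mathscr P_h}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ev}{ev}

\title{On rectifiable measures in Carnot groups:\\ the obstruction to the existence of density}
\author{Claude}
\date{Autonomous unpublished manuscript}

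\begin{document}
\maketitle

\paragraph*{Abstract}
Antonelli and Merlo proved that a $\Ph$-rectifiable measure on a Carnot group has $h$-density if its tangent subgroups are complemented. We treat arbitrary tangent subgroups.

First, we determine the ratio between the upper and the lower density of every $\Ph$-rectifiable measure. It is given by the best constant in an inequality for the integrals of a left-invariant form over inscribed cycles. This yields a necessary and sufficient condition for the existence of density, which holds trivially when the tangents are complemented. Second, we attach to each homogeneous subgroup an algebraic order $p\in\{2,3,\dots\}\cup\{\infty\}$, and we prove that the density exists when the $p$-th powers of the $\beta$-numbers are summable. Every integer $p\geq2$ is the optimal exponent for some subgroup.

\section{Introduction}

Let $\phi$ be a Radon measure on a Euclidean space whose lower and upper $h$-densities are positive and finite almost everywhere. If its tangent measures are flat, then $\phi$ is rectifiable and the two densities coincide, see \cite[Chapter 16]{Mattila}. Flatness by itself only says that $r^{-h}\phi(B(x,r))$ changes little between comparable radii. A slow drift over many scales is excluded by the orthogonal projection onto a tangent plane, which compares $\phi$ with the same Lebesgue measure at every scale.

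In a Carnot group the planes are replaced by homogeneous subgroups, and such a projection is available when the subgroup has a complementary subgroup. Many subgroups have none, starting with the centre of the first Heisenberg group $\mathbb H^1$. The purpose of this paper is to identify what governs the drift in general.

\subsection{$\mathscr P$-rectifiable measures}

Let $\G$ be a Carnot group with dilations $\delta_r$, an arbitrary homogeneous left-invariant distance $d$, and closed balls $B(x,r)$. For an integer $h\geq1$, let $\Gr(h)$ be the set of homogeneous subgroups of Hausdorff dimension $h$. A \emph{plane} is a left coset of an element of $\Gr(h)$. For a Radon measure $\phi$ we set
\[
\phi_{x,r}(A):=r^{-h}\phi(x\cdot\delta_rA).
\]
The \emph{tangents} of $\phi$ at $x$ are the weak limits of $\phi_{x,r_j}$ with $r_j\to0$. The densities $\Theta^h_*(\phi,x)$ and $\Theta^{h,*}(\phi,x)$ are the lower and upper limits of $r^{-h}\phi(B(x,r))$ as $r\to0$. The following notion is due to Merlo \cite{Merlo}.

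\begin{definition}[$\Ph$-rectifiable measures]\label{def:P}
A Radon measure $\phi$ on $\G$ is \emph{$\Ph$-rectifiable} if, at $\phi$-almost every $x$,
\begin{itemize}
\item[(i)] $0<\Theta^h_*(\phi,x)\leq\Theta^{h,*}(\phi,x)<\infty$;
\item[(ii)] there is $\V(x)\in\Gr(h)$ such that every tangent of $\phi$ at $x$ is a Haar measure of $\V(x)$.
\end{itemize}
\end{definition}

A subgroup $\V\in\Gr(h)$ is \emph{complemented} if $\G=\V\cdot\mathbb L$ and $\V\cap\mathbb L=\{0\}$ for some homogeneous subgroup $\mathbb L$. The main theorem of Antonelli and Merlo \cite{AM} states that if $\V(x)$ is complemented almost everywhere, then at almost every $x$ the density $\Theta^h(\phi,x)$ exists and
\begin{equation}\label{eq:blowup}
\phi_{x,r}\rightharpoonup\Theta^h(\phi,x)\,\mathcal C^h\llcorner\V(x)\qquad\text{as }r\to0,
\end{equation}
where $\mathcal C^h$ is the centered Hausdorff measure. An area formula followed in \cite{AM2}. For sets, the lower density bound can be dropped when the tangents are horizontal \cite{MSSC,IMM} or of low codimension \cite{Idu}. All these results concern complemented subgroups.

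The non-complemented case has been studied mostly for vertical curves in Heisenberg groups. Kozhevnikov \cite{Koz} related their measure to the signed area of their horizontal projection, and showed that it can be zero or infinite. Magnani, Stepanov and Trevisan \cite{MST} proved an area formula under a H\"older assumption. Antonelli and Young \cite{AY} gave a sufficient condition for the existence of the signed area and deduced a coarea formula.

\subsection{Results}

A left-invariant $n$-form $\omega$ on $\G$ has \emph{weight} $h$ if $\delta_r^*\omega=r^h\omega$. It is \emph{adapted} to $\V\in\Gr(h)$ if it has weight $h$, the topological dimension of $\V$ is $n$, and $\omega|_\V\neq0$. Fix a basis of homogeneous covectors. Every $\V\in\Gr(h)$ has an adapted form among their wedge products. Hence every $\Ph$-rectifiable measure splits into finitely many pieces, on each of which a single form is adapted to almost all the tangents.

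The \emph{simplex} $\sigma=[x_0,\dots,x_j]$ with vertices $x_0,\dots,x_j\in\G$ is the map that sends a point $\lambda$ of the standard simplex $\Delta^j$ to the unique $b\in\G$ such that
\begin{equation}\label{eq:bary}
\textstyle\sum_a\lambda_a\log(b^{-1}x_a)=0.
\end{equation}
We write $\diam\sigma$ for the diameter of the set of vertices. Chains are finite real combinations of simplices, taken alternating in the vertices, and cycles are chains with zero boundary.

\begin{definition}[$\gamma$-closed forms]\label{def:closed}
Let $\omega$ be an $n$-form of weight $h$ and $0\leq\gamma<1$. We say that $\omega$ is \emph{$\gamma$-closed on} $E\subseteq\G$ if for every $\eps>0$ there is $\rho>0$ such that
\begin{equation}\label{eq:closed}
\Big|\int_Z\omega\Big|\leq\sum_\sigma|a_\sigma|\Big(\gamma\Big|\int_\sigma\omega\Big|+\eps(\diam\sigma)^h\Big)
\end{equation}
for every $n$-cycle $Z=\sum a_\sigma\sigma$ whose simplices have vertices in $E$ and diameter at most $\rho$.
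\end{definition}

Our main result makes no assumption on the tangent subgroups.

\begin{theorem}[The ratio of the densities]\label{thm:main}
Let $\phi$ be a $\Ph$-rectifiable measure on $\G$, let $\omega$ be adapted to $\V(x)$ for $\phi$-almost every $x$, and let $0\leq\gamma<1$. The following are equivalent.
\begin{itemize}
\item[(i)] $\displaystyle\frac{\Theta^{h,*}(\phi,x)}{\Theta^h_*(\phi,x)}\leq\frac{1+\gamma}{1-\gamma}$ for $\phi$-almost every $x$.
\item[(ii)] $\phi$ is carried by countably many compact sets on which $\omega$ is $\gamma$-closed.
\end{itemize}
In particular, the density exists and \eqref{eq:blowup} holds almost everywhere if and only if $\phi$ is carried by countably many compact sets on which $\omega$ is $0$-closed.
\end{theorem}

A complemented subgroup has a closed adapted form, see Lemma \ref{lem:order}, and for such a form the left-hand side of \eqref{eq:closed} vanishes. Since being adapted is an open condition on $\V$, Theorem \ref{thm:main} contains the theorem of \cite{AM}.

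For the centre of $\mathbb H^1$ the contact form is adapted. Its integral over a closed polygon is, up to sign, the signed area of the horizontal projection. So a $\mathscr P_2$-rectifiable measure on $\mathbb H^1$ has density exactly when it is carried by countably many compact sets in which this area is $o\big(\sum_jd(x_j,x_{j+1})^2\big)$ for inscribed closed polygons with short sides. This bears on the question about the structure of such measures raised in \cite[Section 1.1]{AM}.

We next ask how much flatness forces the density to exist. Let $\varrho$ be a left-invariant Riemannian distance on $\G$, and for $q\geq1$ put
\[
\beta_q(x,r)^q:=\inf_{L\text{ plane}}\int_{B(0,1)}\varrho(y,L)^q\,\dd\phi_{x,r}(y).
\]
The use of $\varrho$ after rescaling follows Li \cite{Li}. Since $\varrho\leq Cd$, these numbers are controlled by the ones defined with $d$.

\begin{definition}[Order of a subgroup]\label{def:order}
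A left-invariant form \emph{vanishes to order $p$} on $\V$ if it is zero whenever at most $p-1$ of its arguments lie outside the Lie algebra of $\V$. The \emph{order} $\ord\V$ is the supremum of the integers $p$ for which there is a form $\omega$, adapted to $\V$, such that $\dd\omega$ vanishes to order $p$ on all the subgroups in a neighbourhood of $\V$ in $\Gr(h)$.
\end{definition}

The filtration used here is that of Hochschild and Serre \cite{HS}. The order is at least $2$, and it is infinite for complemented subgroups.

\begin{theorem}[Dini conditions]\label{thm:dini}
Let $\phi$ be a $\Ph$-rectifiable measure and let $p\geq2$ be an integer. The density exists and \eqref{eq:blowup} holds at $\phi$-almost every $x$ such that
\[
\ord\V(x)\geq p\qquad\text{and}\qquad\int_0^1\beta_p(x,r)^p\,\frac{\dd r}{r}<\infty .
\]
Where $\ord\V(x)=\infty$, no condition on the $\beta$-numbers is needed.
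\end{theorem}

The two extreme cases have Euclidean models. They are the square function criteria of \cite{AT,ENV} for $p=2$, and the Reifenberg theorems with calibrations of \cite{ENV2,BPV} for infinite order. In Carnot groups all the intermediate exponents occur as well.

\begin{theorem}[Every exponent is critical]\label{thm:sharp}
Let $p\geq2$ be an integer and $h=p^2-p+1$. There are a Carnot group $\G$ and $\W\in\Gr(h)$ with $\ord\W=p$ and with the following property. For every nondecreasing $G\colon[0,\infty)\to[0,\infty)$ with $G(t)=o(t^p)$ as $t\to0$, there is a nonzero $\Ph$-rectifiable measure $\phi$ such that, for $\phi$-almost every $x$ and every $q\geq1$,
\[
\V(x)=\W,\qquad\int_0^1G(\beta_q(x,r))\,\frac{\dd r}{r}<\infty,\qquad\Theta^{h,*}(\phi,x)=2\,\Theta^h_*(\phi,x).
\]
\end{theorem}

We do not claim that the order is the optimal exponent for every subgroup. The necessary and sufficient condition is the one in Theorem \ref{thm:main}.

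Let us describe the proofs. We approximate a compact piece of the support at every scale by smooth surfaces, in the manner of Reifenberg's theorem with holes \cite{DT}. As in \cite{ENV2}, Stokes' theorem then takes the place of the projection. Condition \eqref{eq:closed} provides a cocycle by duality, and Whitney's elementary forms \cite{Whitney} turn it into a closed form, whose integrals over the surfaces are almost independent of the scale. Under the Dini condition the cocycle is replaced by a cochain with summable coboundary, as in the sewing lemma \cite{FP}. For the converse we build closed forms by integrating topological degrees against the measure. The examples are made of waves that interact only at order $p$. They are related to the oscillating functions in \cite{Koz,Zust}, and they are assembled on shrunken cubes as in \cite{Alberti}.

\section{Preliminaries}

\subsection{Carnot groups}

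We identify $\G$ with its Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_\kappa$ through the exponential map, and we denote the Lie algebra of $\V$ by $\mathfrak v$. The component of $x\cdot y-x-y$ in $V_i$ is a polynomial in the components of $x$ and $y$ in the lower layers. We write $|x|$ for a Euclidean norm and $\|x\|:=d(0,x)$. On bounded sets $|x|\leq C\|x\|$, and $\varrho$ is comparable to the Euclidean distance. We put $\varrho_r(y,z):=\varrho(\delta_{1/r}y,\delta_{1/r}z)$. Since $\varrho_r$ and $\varrho_{r'}$ are comparable for comparable radii,
\begin{equation}\label{eq:betamon}
\beta_q(x,r)\leq C\beta_q(x',r')\qquad\text{if }B(x,r)\subseteq B(x',r')\text{ and }r\leq r'\leq4r.
\end{equation}

Let $\mathfrak m$ be a dilation-invariant linear subspace, not necessarily a subalgebra, with $\mathfrak g=\mathfrak v\oplus\mathfrak m$. Solving one layer at a time, we can write each $y\in\G$ uniquely as
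\[
y=v\cdot N_\V(y),\qquad v\in\V,\quad N_\V(y)\in\mathfrak m .
\]
These are polynomial coordinates on $\G$ of bounded degree, whose coefficients depend continuously on $\V$. The map $N_\V$ commutes with dilations, and $N_\V(vy)=N_\V(y)$ for $v\in\V$.

\subsection{Densities and tangents}

We use the following facts from \cite[Section 2]{AM}.
\begin{itemize}
\item[(F1)] $\Gr(h)$ is compact for the convergence of the Lie algebras as linear subspaces, and the dimensions of $\mathfrak v\cap V_i$ are locally constant on it.
\item[(F2)] If $\phi$ satisfies item (i) of Definition \ref{def:P}, then the Lebesgue differentiation theorem holds for $\phi$. For a bounded Borel $g\geq0$, the tangents of $g\phi$ at almost every $x$ are those of $\phi$ multiplied by $g(x)$.
\item[(F3)] If $\phi_{x,r_j}\rightharpoonup\lambda\,\mathcal C^h\llcorner\V$ with $\V\in\Gr(h)$, then $r_j^{-h}\phi(B(x,r_j))\to\lambda$. Moreover $\mathcal C^h\llcorner\V$ is a Haar measure of $\V$ and $\mathcal C^h(\V\cap B(0,1))=1$.
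\end{itemize}
By (F3), at a point where Definition \ref{def:P} is satisfied, $\Theta^{h,*}/\Theta^h_*$ is the ratio between the largest and the smallest tangent. If this ratio is $1$, then \eqref{eq:blowup} holds.

\subsection{Simplices and cochains}

Equation \eqref{eq:bary} defines the centre of mass in a nilpotent group, cf.\ \cite{BK}. It can be solved one layer at a time, so the solution is unique and polynomial in $(\lambda,x_0,\dots,x_j)$. By uniqueness, simplices are compatible with left translations, dilations, permutations of the vertices and passage to faces, and a simplex lies in a plane if its vertices do. Scaling shows that $\sigma$ lies in $B(x_0,C\diam\sigma)$, and that $|\int_\sigma\omega|\leq C(\diam\sigma)^h$ if $\omega$ has weight $h$.

A \emph{$j$-cochain} on a set $I$ is an alternating function $c\colon I^{j+1}\to\R$. Its coboundary is
\[
\partial^*c(i_0,\dots,i_{j+1}):=\textstyle\sum_a(-1)^ac(i_0,\dots,\widehat{i_a},\dots,i_{j+1}).
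\]
Given smooth functions $\{w_i\}_{i\in I}$ with locally finite supports, the \emph{Whitney form} of $c$ is
\[
W(c):=\sum_{i_0,\dots,i_j}c(i_0,\dots,i_j)\,w_{i_0}\,\dd w_{i_1}\wedge\dots\wedge\dd w_{i_j}.
\]
Only the \emph{$j$-cells} contribute, that is, the tuples whose supports have a common point. On an open set where $\sum w_i=1$ we have $\sum\dd w_i=0$, and therefore
\begin{equation}\label{eq:whitney}
\dd W(c)=W(\partial^*c).
\end{equation}
When a vertex $v_i\in\G$ is attached to each index, we identify a tuple with the simplex $\sigma=[v_{i_0},\dots,v_{i_j}]$ and put $c_\omega(\sigma):=\int_\sigma\omega$. By Stokes' theorem $\partial^*c_\omega=c_{\dd\omega}$. We say that an $n$-cochain $c$ is \emph{$(\gamma,\eps)$-close to $\omega$} if
\[
|c(\sigma)-c_\omega(\sigma)|\leq\gamma|c_\omega(\sigma)|+\eps(\diam\sigma)^h\qquad\text{for all }\sigma .
\]

The sharp constant in Theorem \ref{thm:main} comes from a partition of unity for which there is almost no cancellation in $W(c_\omega)$.

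\begin{lemma}\label{lem:gauss}
Let $\omega$ be adapted to $\V$ and let $\tau>0$. There are a constant $C_\tau$, a smooth locally finite partition of unity $\{w_j\}$ on $\V$, and vertices $v_j\in\V$, such that $\supp w_j\subseteq B(v_j,1)$, $\sum_j|\dd w_j|\leq C_\tau$ in a left-invariant metric, and the following holds. If $c$ is $(\gamma,\eps)$-close to $\omega$ and $\gamma\leq1$, then $W(c)=f\,\omega|_\V$ with
\[
|f-1|\leq\gamma+\tau+C_\tau\eps .
\]
\end{lemma}

\begin{proof}
Choose linear coordinates on $\V=\R^n$ in which $\omega|_\V$ is the standard volume form. Let $\psi$ be a smooth probability density with compact support, let $a>0$, and put $w_y(z):=a^{-n}\psi((y^{-1}z)/a)$. Then $\int w_y(z)\,\dd y=1$. For $\mathbf y=(y_0,\dots,y_n)$, let $H(\mathbf y)$ be the alternating part, as a function of $\mathbf y$, of the coefficient of $w_{y_0}\dd w_{y_1}\wedge\dots\wedge\dd w_{y_n}$ at $z=0$. We claim that $\psi$ and $a$ can be chosen so that
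\begin{equation}\label{eq:two}
\int c_\omega(\mathbf y)H(\mathbf y)\,\dd\mathbf y\qquad\text{and}\qquad\int|c_\omega(\mathbf y)H(\mathbf y)|\,\dd\mathbf y
\end{equation}
are both within $\tau/4$ of $1$.

In the variables $y/a$ and $z/a$, the group law converges smoothly to addition as $a\to0$, and the simplices converge to affine ones. So it suffices to prove the claim in the abelian group $\R^n$ with $a=1$. By truncation and dominated convergence, we may then take for $\psi$ the standard Gaussian. In this case the coefficient above is $\det(y_1,\dots,y_n)\prod_l\psi(y_l)$. With $D(\mathbf y):=\det(y_1-y_0,\dots,y_n-y_0)$ we get
\[
c_\omega=\frac{D}{n!},\qquad H=\frac{D}{n+1}\prod_{l=0}^n\psi(y_l).
\]
Hence $c_\omega H\geq0$. The Gaussian mean of $D^2$ is $(n+1)!$, so both integrals equal $1$. This proves the claim. We take $a$ so small that also $\supp w_y\subseteq B(y,1/2)$.

Partition $\V$ into a locally finite family of Borel sets $S_j$ of small diameter, pick $v_j\in S_j$, and put $w_j:=\int_{S_j}w_y\,\dd y$. Let $\hat{\mathbf y}$ be the tuple of the indices of the sets that contain $y_0,\dots,y_n$. By left invariance,
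\[
f(z)=\int c(\hat{\mathbf y})\,H(z^{-1}y_0,\dots,z^{-1}y_n)\,\dd\mathbf y .
\]
If the diameters are small enough, replacing $c_\omega(\mathbf y)$ by $c_\omega(\hat{\mathbf y})$ changes the translated integrals \eqref{eq:two} by at most $\tau/4$, uniformly in $z$. Therefore $|f-1|\leq\tau/2+\gamma(1+\tau/2)+2^h\eps\int|H|$.
\end{proof}

\subsection{The order of a subgroup}

\begin{lemma}\label{lem:order}
Every $\V\in\Gr(h)$ has order at least $2$. The order is infinite if and only if $\V$ has a closed adapted form, and this is the case if $\V$ is complemented.
\end{lemma}

\begin{proof}
Let $\omega$ be adapted to $\V$ and let $X_1,\dots,X_n$ be a basis of $\mathfrak v$. For every $Y\in\mathfrak g$, all the components of $Y\wedge X_1\wedge\dots\wedge X_n$ have weight larger than $h$, while $\dd\omega$ has weight $h$. So $\dd\omega$ vanishes to order $2$ on $\V$, and likewise on the nearby subgroups. Vanishing to order $n+2$ means $\dd\omega=0$, which gives the second assertion.

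If $\mathbb L$ is a complement of $\V$, then $\mathfrak g=\mathfrak v\oplus\mathfrak l$. Let $\omega$ be the pull-back of a volume form of $\mathfrak v$ under the linear projection along $\mathfrak l$. Evaluate $\dd\omega$ on vectors each of which lies in $\mathfrak v$ or in $\mathfrak l$. If at most one lies in $\mathfrak l$, the result is zero by the first part. Otherwise each term $\omega([Y_a,Y_b],\dots)$ has an argument in $\mathfrak l$, because $\mathfrak l$ is a subalgebra. Thus $\dd\omega=0$.
\end{proof}

\begin{lemma}\label{lem:simplex}
Let $\omega$ be an $n$-form of weight $h$ such that $\dd\omega$ vanishes to order $p$ on $\V$, and let $L$ be a left coset of $\V$. If $y_0,\dots,y_{n+1}\in B(x,50r)$, then
\[
\Big|\int_{[y_0,\dots,y_{n+1}]}\dd\omega\Big|\leq Cr^h\max_a\varrho_r(y_a,L)^p,
\]
with $C$ independent of $\V$ and $L$.
\end{lemma}

\begin{proof}
We may assume that $x=0$, $r=1$ and $t:=\max_a\varrho(y_a,L)\leq1$. Choose $z_a\in L$ with $|y_a-z_a|\leq Ct$. The simplex with vertices $z_a$ lies in $L$ and is $Ct$-close in $C^1$ to the given one. Hence the partial derivatives of the given simplex, left-translated to $\mathfrak g$, have the form $X+O(t)$ with $X\in\mathfrak v$ bounded. When we expand $\dd\omega$ on these vectors, the terms with fewer than $p$ errors vanish.
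\end{proof}

\section{Structure of $\Ph$-rectifiable measures}\label{sec:structure}

\textbf{In this section and in the next one, $\phi$ is a $\Ph$-rectifiable measure and $\omega$ is an $n$-form of weight $h$. When $\omega$ is adapted to $\V(x)$, we use it to orient $\V(x)$, and we write $\omega_x$ for the Haar measure that it defines.}
\medskip

We first reduce to compact sets on which the blow-ups are uniformly flat. We then construct the approximating surfaces, and show that a cochain with summable coboundary has almost the same integral over all of them.

\begin{definition}
A compact set $K$ is \emph{uniform} if there are $\vartheta\geq1$ and a dilation-invariant subspace $\mathfrak m$ such that
\begin{itemize}
\item[(U1)] $\vartheta^{-1}r^h\leq\phi(B(x,r))\leq\vartheta r^h$ for $x\in K$ and $0<r\leq1/\vartheta$;
\item[(U2)] $\V(\cdot)$ is continuous on $K$, and for $x\in K$ the form $\omega$ is adapted to $\V(x)$ and $\mathfrak g=\mathfrak v(x)\oplus\mathfrak m$;
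\item[(U3)] if $x_j\in K$, $x_j\to x$ and $r_j\to0$, then every weak limit of $\phi_{x_j,r_j}$ is a positive multiple of $\omega_x$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:uniform}
The map $\V(\cdot)$ is $\phi$-measurable, and every measurable set on which $\omega$ is adapted to $\V(x)$ is covered, up to a null set, by countably many uniform subsets. If $K$ is uniform, then
\begin{itemize}
\item[(a)] $\dist(x^{-1}y,\V(x))=o(d(x,y))$ as $d(x,y)\to0$, uniformly for $x,y\in K$;
\item[(b)] there is $C$ such that $\phi(B(y,r/4))\geq r^h/C$ whenever $r$ is small, $x\in K$, $y\in B(x,50r)$ and $\dist(y,x\V(x))\leq r/8$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a nonnegative $\psi\in C_c(\G)$ equal to $1$ on $B(0,1)$. The measures $\phi_{x,r}/\int\psi\,\dd\phi_{x,r}$ depend continuously on $x\in\supp\phi$ and on $r$. For almost every $x$ they converge, as $r\to0$, to a normalized Haar measure of $\V(x)$. Weak convergence is metrizable, so by Egorov's theorem the convergence is uniform on countably many compact sets that carry $\phi$. On each of them the limit is continuous in $x$, and so is $\V(x)$ by (F1). A further countable subdivision gives (U1) and (U2), and then (U3) follows from the uniform convergence.

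Assertions (a) and (b) follow from (U3) by contradiction. For (a), note that by (U1) a limit of rescaled points of $K$ lies in the support of the limit measure. For (b), note that the limit measure charges every open set that meets $\V(x)$.
\end{proof}

Fix a uniform set $K$ and a nonempty compact set $E\subseteq K$. Put $r_k:=2^{-k}$, and let $X_k$ be a maximal $r_k$-separated subset of $E$. By (U1),
\begin{equation}\label{eq:count}
\#\big(X_j\cap B(x,50r_k)\big)\leq C(r_k/r_j)^h\qquad\text{for }x\in E\text{ and large }j\geq k .
\end{equation}
For a large integer $k_0$, let $I$ be the set of pairs $i=(k(i),x_i)$ with $k(i)\geq k_0$ and $x_i\in X_{k(i)}$. We work in the region
\[
\mathcal T:=\{(y,t)\in\G\times[k_0,\infty):\ \dist(y,E)<10\cdot2^{-t}\}.
\]
Choose smooth nonnegative functions $\chi$ on $\R$ and $\psi$ on $\G$, such that $\supp\chi\subset(-1,1)$, $\sum_k\chi(t-k)=1$, $\psi=1$ on $B(0,21)$ and $\supp\psi\subseteq B(0,22)$. Choose also a smooth $\Psi\geq1/2$ with $\Psi(a)=a$ for $a\geq1$. For $i\in I$ and $k=k(i)$ define
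\[
\psi_i(y,t):=\psi\big(\delta_{1/r_k}(x_i^{-1}y)\big)\chi(t-k),\qquad w_i:=\psi_i\Big/\Psi\Big(\sum_{j\in I}\psi_j\Big).
\]
On $\mathcal T$ we have $\sum\psi_j\geq1$, so $\sum w_i=1$. The levels $k(i)$ of the indices in a cell differ by at most $1$, and each support meets a bounded number of others.

We also need a cutoff. Let $\psi_0\colon\G\to[0,1]$ be smooth, equal to $1$ on $B(0,3)$ and supported in $B(0,4)$, and put
\[
\eta(y,t):=\sum_k\chi(t-k)\Big(1-\prod_{x\in X_k}\big(1-\psi_0(\delta_{1/r_k}(x^{-1}y))\big)\Big).
\]
Then $\eta=1$ where $\dist(y,E)\leq2^{-t}$, and $\eta=0$ where $\dist(y,E)\geq8\cdot2^{-t}$.

By \emph{rescaling at $(x,k)$} we mean the change of variables $(y,t)\mapsto(\delta_{1/r_k}(x^{-1}y),t-k)$. After rescaling, $\eta$ and the $w_i$ have bounded derivatives on bounded sets, uniformly in $x$, $k$ and $k_0$. Finally we set
\[
F(y,t):=\sum_{i\in I}w_i(y,t)\,N_{\V(x_i)}(x_i^{-1}y),\qquad M:=\{F=0\}\cap\mathcal T,\qquad\Sigma_k:=M\cap\{t=k\}.
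\]

\begin{lemma}\label{lem:graph}
Let $R\geq1$, let $x\in E$, and let $k$ be large. After rescaling at $(x,k)$, the set $M$ coincides in $\mathcal T\cap(B(0,R)\times[-R,R])$ with a graph
\[
\{(v\cdot f(v,t),t):\ v\in\V(x)\cap B(0,2R),\ |t|\leq R\},
\]
where $f$ is smooth and $\mathfrak m$-valued, and $\|f\|_{C^1}\to0$ as $k\to\infty$, uniformly in $x$ and $k_0$.
\end{lemma}

\begin{proof}
Write $N:=N_{\V(x)}$, and let $x_i'$ be the rescaled centres. On $\mathcal T$, the map $\delta_{1/r_k}F$ is given in the new variables by
\[
N(y)+\sum_iw_i(y,t)\big(N_{\V(x_i)}(x_i'^{-1}y)-N(y)\big),
\]
and this expression makes sense everywhere. On a bounded set, only a bounded number of terms are nonzero. For these, $x_i'$ is bounded, $\dist(x_i',\V(x))\to0$ by Lemma \ref{lem:uniform}(a), and $\V(x_i)$ approaches $\V(x)$ by (U2). Since $N$ is invariant under left translations by $\V(x)$, the sum tends to zero in $C^1$ on bounded sets. We conclude by the implicit function theorem in the coordinates $y=v\cdot N(y)$.
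\end{proof}

We take $k_0$ so large that the lemma applies with $R=100$ and a small norm for all $k\geq k_0$. Then $M$ is a smooth $(n+1)$-manifold, which we orient by $\dd t\wedge\omega$, and the $\Sigma_k$ are $n$-manifolds, which we orient by $\omega$. Fix a smooth $\varphi\geq0$ with $\varphi(0)>0$ and support in the open unit ball. Given $x$, we put $\varphi_k(y):=\varphi(\delta_{1/r_k}(x^{-1}y))$.

\begin{proposition}\label{prop:conservation}
Let $c$ be an $n$-cochain on $I$. Assume that $|c(i_0,\dots,i_n)|\leq Cr_{k(i_0)}^h$ on cells, and that the sum of $|\partial^*c|$ over all the $(n+1)$-cells is finite. Then there is $g\in L^\infty(\phi)$ such that, for $\phi$-almost every $x\in E$ and every integer $m\geq1$,
\begin{equation}\label{eq:conservation}
\limsup_{k\to\infty}\Big|r_k^{-h}\int_{\Sigma_{k+m}}\varphi_k\,\eta\,W(c)-g(x)\int\varphi\,\dd\phi_{x,r_k}\Big|\leq C2^{-m}.
\end{equation}
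\end{proposition}

\begin{proof}
Put $\Omega:=W(c)$. The sets $M_i:=M\cap\supp w_i$ cover $M$. After rescaling at $(x_i,k(i))$, the set $M_i$ and its slices have bounded volume, and the coefficients of $\Omega$ are at most $Cr_{k(i)}^h$ on it.

\emph{Step 1: the measure $\lambda:=|\dd\Omega|+|\dd\eta\wedge\Omega|$ on $M$ is finite.} For the first term this follows from \eqref{eq:whitney}, since each monomial of $W(\partial^*c)$ has bounded total variation on $M$. The second term is at most $Cr_{k(i)}^h$ on $M_i$. Suppose that it is nonzero at some $(y_i,t)\in M_i$, and write $k=k(i)$. Then $r_k/2\leq\dist(y_i,E)\leq16r_k$. The distance from $E$ of a point of $B(y_i,r_k/4)$ thus determines $k$ up to a bounded error, so these balls have bounded overlap. By Lemmas \ref{lem:graph} and \ref{lem:uniform}(b), each of them has measure at least $r_k^h/C$. They lie in a bounded set, so the sum of $r_{k(i)}^h$ over such indices is finite.

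\emph{Step 2: the tails of $\lambda$ are negligible.} Let $\lambda_k$ be the projection on $\G$ of $\lambda\llcorner\{t\geq k\}$. For $a>0$, let $S_a$ be the set of $x\in E$ with $\lambda_k(B(x,r_k))>ar_k^h$ for infinitely many $k$. Since $\lambda_k\leq\lambda_l$ for $k\geq l$, the $5r$-covering lemma and (U1) give $\phi(S_a)\leq C\lambda_l(\G)/a$ for every $l$. Hence $\phi(S_a)=0$, and
\begin{equation}\label{eq:tail}
\lambda_k(B(x,r_k))=o(r_k^h)\qquad\text{for }\phi\text{-almost every }x\in E.
\end{equation}

\emph{Step 3: the limit measure.} Let $\mu_l$ be the signed measure on $\G$ defined by $\eta\,\Omega|_{\Sigma_l}$. It is carried by the balls $B(z,4r_l)$ with $z\in X_l$, and
\[
|\mu_l|(B(z,4r_l))\leq Cr_l^h\leq C\phi(B(z,r_l/3)).
\]
The smaller balls are disjoint. So a subsequence of $\mu_l$ converges weakly to a measure $g\phi$ with $g$ bounded.

\emph{Step 4: conclusion.} For $l>k+m$, Stokes' theorem gives
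\[
\int\varphi_k\,\dd\mu_l-\int\varphi_k\,\dd\mu_{k+m}=\int_{M\cap\{k+m<t<l\}}\big(\varphi_k\,\dd(\eta\Omega)+\eta\,\dd\varphi_k\wedge\Omega\big).
\]
The first term contributes at most $C\lambda_k(B(x,r_k))$. Consider the second term on a set $M_i$ of level $j\geq k+m$. After rescaling at $(x_i,j)$ we have $|\dd\varphi_k|\leq Cr_j/r_k$ there. By \eqref{eq:count}, the second term contributes at most
\[
C\sum_{j\geq k+m}\Big(\frac{r_k}{r_j}\Big)^hr_j^h\,\frac{r_j}{r_k}\leq C2^{-m}r_k^h .
\]
Let $l\to\infty$ along the subsequence. We obtain \eqref{eq:conservation} at every Lebesgue point of $g$ where \eqref{eq:tail} holds.
\end{proof}

\section{Bounds for the ratio of the densities}

This section contains the proofs of Theorems \ref{thm:main} and \ref{thm:dini}. The first proposition bounds the ratio of the densities, and it is used in both proofs. The second one is its converse.

\begin{proposition}\label{prop:upper}
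Let $E\subseteq K$ be as in Section \ref{sec:structure}, and let $0\leq\gamma<1$. Assume one of the following.
\begin{itemize}
\item[(A)] The form $\omega$ is $\gamma$-closed on $E$.
\item[(B)] We have $\gamma=0$, and there are vertices $v_i\in K\cap B(x_i,r_{k(i)})$, $i\in I$, for which the sum of $|c_{\dd\omega}|$ over all the $(n+1)$-cells is finite.
\end{itemize}
Then $\Theta^{h,*}(\phi,x)/\Theta^h_*(\phi,x)\leq(1+\gamma)/(1-\gamma)$ for $\phi$-almost every $x\in E$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$. We first choose a cochain $c$ on $K$ that is $(\gamma,\eps)$-close to $\omega$. In case (B) we take $c:=c_\omega$.

In case (A), let $\rho$ be as in Definition \ref{def:closed}. Consider the space of $n$-chains whose simplices have vertices in $E$ and diameter at most $\rho$. The right-hand side of \eqref{eq:closed}, with no simplex repeated, is a norm on this space, and it dominates $c_\omega$ on the cycles. By the Hahn--Banach theorem there is a linear functional $e$ that is dominated by this norm and agrees with $c_\omega$ on the cycles. Put $c:=c_\omega-e$ on these simplices, and $c:=c_\omega$ on all the others. Then $\partial^*c=0$ on the tuples in $E$ of diameter at most $\rho$. We take $v_i:=x_i$, and $k_0$ so large that all cells have diameter at most $\rho$.

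In both cases Proposition \ref{prop:conservation} applies and provides a function $g$. Let $x$ be a density point of $E$ for $\phi$ at which \eqref{eq:conservation} holds, and write $\V:=\V(x)$. Let $\tau>0$, and let $C_\tau$ be the constant of Lemma \ref{lem:gauss} for $\V$. We claim that every tangent $\theta\omega_x$ of $\phi$ at $x$ satisfies
\begin{equation}\label{eq:claim}
|g(x)\theta-1|\leq\gamma+\tau+C_\tau\eps .
\end{equation}

By the homogeneity of $\omega_x$, there is a sequence of integers $k$ along which $\phi_{x,r_k}\rightharpoonup\theta\omega_x$. Fix $m\geq10$, put $s:=2^{-m}$, and rescale at $(x,k)$. By (F2), every point of $\V$ is a limit of points of the rescaled set $E$. So for large $k$ the slice $\Sigma_{k+m}$ contains the whole graph of Lemma \ref{lem:graph} over $\V\cap B(0,2)$, and $\eta=1$ on it. This graph converges to $\V$ in $C^1$.

Along a subsequence, the finitely many centres $x_i\in B(0,3)$ of level $k+m$ and their vertices $v_i$ converge. The limits lie in $\V$ by Lemma \ref{lem:uniform}(a). The functions $w_i$ converge smoothly to a partition of unity on $\V\cap B(0,2)$. We keep the same notation for the limits.

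Let $\{w_j'\}$ and $\{v_j'\}$ be the objects of Lemma \ref{lem:gauss}, dilated by $\delta_s$. Approximate each of the finitely many $v_j'\in B(0,2)$ by points of the rescaled set $E$. Along a further subsequence, $r_k^{-h}c$ converges on all the tuples formed with these points and with the $v_i$. The limit is a cochain $c_\infty$ on the disjoint union of the two index sets, and it is $(\gamma,\eps)$-close to $\omega$. Moreover $\partial^*c_\infty=0$. This holds by construction in case (A), and because $\dd\omega|_\V=0$ in case (B).

Let $W$ and $W'$ be the Whitney forms of $c_\infty$ for the two partitions. Passing to the limit in \eqref{eq:conservation} gives
\begin{equation}\label{eq:a}
\Big|\int_\V\varphi\,W-g(x)\,\theta\int_\V\varphi\,\omega\Big|\leq Cs .
\end{equation}
Lemma \ref{lem:gauss} is invariant under dilations, so
\begin{equation}\label{eq:b}
\Big|\int_\V\varphi\,W'-\int_\V\varphi\,\omega\Big|\leq(\gamma+\tau+C_\tau\eps)\int_\V\varphi\,\omega .
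\end{equation}
To compare $W$ and $W'$, consider the functions $(1-t)w_i$ and $tw_j'$. They form a partition of unity on $(\V\cap B(0,1))\times[0,1]$. The corresponding Whitney form $\widetilde W$ of $c_\infty$ is closed by \eqref{eq:whitney}. The set $\V\cap B(0,1)$ is covered by $Cs^{-h}$ balls of radius $s$. After one of these balls is rescaled to unit size, $|\dd\varphi|\leq Cs$ and $|\widetilde W|\leq C's^h$ on it, with $C'$ independent of $m$. Therefore
\begin{equation}\label{eq:c}
\Big|\int_\V\varphi\,W'-\int_\V\varphi\,W\Big|=\Big|\int_{\V\times[0,1]}\dd\varphi\wedge\widetilde W\Big|\leq CC's .
\end{equation}
Combining \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c}, and letting $m\to\infty$, we get \eqref{eq:claim}.

Put $\gamma':=\gamma+\tau+C_\tau\eps$. If $\gamma'<1$, then \eqref{eq:claim} shows that the ratio of any two tangents at $x$ is at most $(1+\gamma')/(1-\gamma')$. Let $\eps\to0$ along a sequence, which discards only a null set of points $x$. Then let $\tau\to0$ and use (F3).
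\end{proof}

\begin{proposition}\label{prop:converse}
Let $K$ be uniform, and suppose that $\Theta^{h,*}/\Theta^h_*\leq(1+\gamma)/(1-\gamma)$ almost everywhere on $K$. Then $\phi\llcorner K$ is carried by countably many compact sets on which $\omega$ is $\gamma$-closed.
\end{proposition}

\begin{proof}
Let $P$ be a linear map from $\mathfrak g$ onto $\mathfrak g/\mathfrak m\cong\R^n$ with kernel $\mathfrak m$. The target inherits dilations that commute with $P$, and we fix a homogeneous norm on it. By (U2), $P$ is an isomorphism on each $\mathfrak v(x)$. After subdividing $K$, we may assume that all these isomorphisms preserve the orientation. By Lemma \ref{lem:uniform}(a) and compactness, we may also assume that $K$ is so small that, for some $c_0>0$,
\begin{equation}\label{eq:cone}
\|P(y^{-1}z)\|\geq c_0\,d(x,y)\qquad\text{if }x,y\in K\text{ and }d(z,x)\leq c_0\,d(x,y).
\end{equation}
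Define
\[
g(x):=\frac{\Theta^{h,*}(\phi,x)+\Theta^h_*(\phi,x)}{2\,\omega_x(B(0,1))},\qquad\mu:=g^{-1}\phi\llcorner K .
\]
By (F2) and (F3), for almost every $x\in K$ all the tangents of $\mu$ at $x$ belong to $\{\theta\omega_x:|\theta-1|\leq\gamma\}$. By Egorov's theorem, $\phi\llcorner K$ is carried by countably many compact sets $E\subseteq K$ on which the distance of $\mu_{x,r}$ from this segment, in a metric for weak convergence, tends to zero uniformly. We show that $\omega$ is $\gamma$-closed on each such $E$.

For $a>0$, let $\zeta_a$ be a smooth nonnegative $n$-form on $\R^n$ with integral $1$ and support in $\{\|\cdot\|<a\}$. Put $\pi_y(z):=P(y^{-1}z)$ and
\[
\alpha_a:=\int\pi_y^*\zeta_a\,\dd\mu(y).
\]
This is a smooth closed form on $\G$, so its integral over every cycle is zero. We claim that for every $\eps>0$ there is $\rho>0$ such that
\begin{equation}\label{eq:alpha}
\Big|\int_\sigma\alpha_a-\int_\sigma\omega\Big|\leq\gamma\Big|\int_\sigma\omega\Big|+\eps(\diam\sigma)^h
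\end{equation}
whenever $\sigma$ has vertices in $E$, $\diam\sigma\leq\rho$ and $a\leq\rho\diam\sigma$. A cycle has finitely many simplices, so \eqref{eq:closed} follows by taking $a$ small and summing \eqref{eq:alpha}.

Suppose that \eqref{eq:alpha} fails for a sequence of simplices with diameters $s_j\to0$ and with $a_j/s_j\to0$. Translate the first vertex $x_j$ to the origin and dilate by $1/s_j$. Call $\sigma_j$, $\mu_j$ and $\zeta_j$ the resulting objects. Along a subsequence, $x_j\to x$ and $\mu_j\rightharpoonup\theta\omega_x$ with $|\theta-1|\leq\gamma$. Moreover $\sigma_j$ converges smoothly to a simplex $\sigma$, which lies in $\V:=\V(x)$ by Lemma \ref{lem:uniform}(a). The rescaled integral of $\alpha_{a_j}$ is $\int D_j\,\dd\mu_j$, where
\[
D_j(y):=\int_{\sigma_j}\pi_y^*\zeta_j=\int_{\R^n}\deg(\pi_y\circ\sigma_j,\Delta^n,\cdot)\,\zeta_j .
\]
These functions have three properties.
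\begin{itemize}
\item They are uniformly bounded by B\'ezout's theorem, because $\pi_y\circ\sigma_j$ is polynomial of bounded degree.
\item They vanish on $\supp\mu_j$ outside a fixed ball, by \eqref{eq:cone}.
\item Near any $y\in\V\setminus\sigma(\partial\Delta^n)$, and for large $j$, they are equal to the degree $\deg(\sigma,y)$ of $\sigma\colon\Delta^n\to\V$. Indeed, $\pi_y|_\V$ is an orientation-preserving diffeomorphism that sends $y$ to $0$, and the supports of $\zeta_j$ shrink to $0$.
\end{itemize}
The compact set $\sigma(\partial\Delta^n)$ is $\omega_x$-null. Consequently
\[
\int D_j\,\dd\mu_j\to\theta\int_\V\deg(\sigma,y)\,\dd\omega_x(y)=\theta\int_\sigma\omega .
\]
Since $\int_{\sigma_j}\omega\to\int_\sigma\omega$ and $|\theta-1|\leq\gamma$, this contradicts the failure of \eqref{eq:alpha}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:uniform}, $\phi$ is carried by countably many uniform sets. Proposition \ref{prop:converse} shows that (i) implies (ii). Being $\gamma$-closed passes to subsets, so Proposition \ref{prop:upper}(A) shows that (ii) implies (i). The last assertion is the case $\gamma=0$, together with (F3).
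\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dini}]
The subgroups of order at least $p$ are covered by countably many open sets $\mathscr U\subseteq\Gr(h)$, on each of which a single form $\omega$ is adapted and $\dd\omega$ vanishes to order $p$. For infinite order we can take $\dd\omega=0$, and Proposition \ref{prop:upper}(A) concludes the proof.

For finite $p$, it is enough to consider a uniform set $K$ on which $\V(x)\in\mathscr U$ and the Dini integral is bounded. By (F2) and Egorov's theorem, it is also enough to consider a compact $E\subseteq K$ such that
\begin{equation}\label{eq:lower}
\phi(K\cap B(x,r))\geq r^h/C\qquad\text{for }x\in E\text{ and small }r .
\end{equation}
We check condition (B). For $i\in I$ and $k=k(i)$, choose a plane $L_i$ such that
\[
b_i:=r_k^{-h}\int_{B(x_i,50r_k)}\varrho_{r_k}(y,L_i)^p\,\dd\phi(y)\leq C\beta_p(x_i,50r_k)^p+r_k .
\]
By (U3), $b_i\to0$ as $k(i)\to\infty$. If also $x_i\to x$, then the rescaled planes $\delta_{1/r_k}(x_i^{-1}L_i)$ meet a fixed bounded set. Any limit of them contains $\V(x)\cap B(0,1)$ and has Hausdorff dimension $h$, so it equals $\V(x)$. Hence, if $k_0$ is large, every $L_i$ is a coset of a subgroup in $\mathscr U$. By \eqref{eq:betamon}, \eqref{eq:count} and \eqref{eq:lower},
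\[
\sum_{i\in I}b_i\,r_{k(i)}^h\leq C\sum_{k\geq k_0}\int_K\beta_p(y,60r_k)^p\,\dd\phi(y)+C\leq C\int_K\int_0^1\beta_p(y,r)^p\,\frac{\dd r}{r}\,\dd\phi(y)+C<\infty .
\]

Write $i\prec j$ if $k(i)\leq k(j)$ and the supports of $w_i$ and $w_j$ meet. In this case $B(x_j,r_{k(j)})\subseteq B(x_i,50r_{k(i)})$. Averaging over $K\cap B(x_j,r_{k(j)})$ and using \eqref{eq:lower}, we find a point $v_j$ of this set such that
\[
\sum_{i\prec j}\varrho_{r_{k(i)}}(v_j,L_i)^p\leq C\sum_{i\prec j}b_i .
\]
Apply Lemma \ref{lem:simplex} to each $(n+1)$-cell, with the plane $L_i$ of an index of smallest level in the cell. Each index belongs to a bounded number of cells. So the sum of $|c_{\dd\omega}|$ over all cells is at most $C\sum_ib_ir_{k(i)}^h<\infty$, and Proposition \ref{prop:upper}(B) applies.
\end{proof}

\section{Optimality of the exponents}

\textbf{In this section $p\geq2$ is a fixed integer and $m:=p-2$.}
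\medskip

We prove Theorem \ref{thm:sharp}. We construct a graded group and embed it in a Carnot group. We then exhibit a surface that oscillates with amplitude $\eps$ and changes the volume by the factor $1\pm\eps^p$, and we iterate it on a Cantor set.

\subsection{The group}

Let $\mathbb F$ be the space with real coordinates $u_0,\dots,u_m$ and complex coordinates $\xi_0,\dots,\xi_m$, $\zeta_0,\dots,\zeta_m$, $b_1,\dots,b_m$. The product of two points is obtained by adding the coordinates, except for
\[
u_0''=u_0+u_0'+\re(\xi_0\zeta_0'),\qquad b_j''=b_j+b_j'+\zeta_{j-1}u_j'+\zeta_j\xi_j'.
\]
The corrections are bilinear in coordinates that are simply added, so this is a nilpotent group law. We give $u_j$, $\xi_j$, $\zeta_j$ and $b_j$ the weights $p$, $p-1$, $j+1$ and $p+j$, respectively. The resulting dilations are automorphisms, and they define a grading $\mathfrak f=\bigoplus_j\mathfrak f_j$ of the Lie algebra. The layer $\mathfrak f_p$ is the Lie algebra of the subgroup $\V:=\{\xi=\zeta=b=0\}$, which we identify with $\R^{p-1}$.

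The forms $\dd\xi_j$, $\dd\zeta_j$, $\dd u_1,\dots,\dd u_m$ are left-invariant, and so are
\[
\theta:=\dd u_0-\re(\xi_0\,\dd\zeta_0),\qquad\alpha_j:=\dd b_j-\zeta_{j-1}\dd u_j-\zeta_j\dd\xi_j .
\]
Define
\begin{align*}
P_j&:=\dd\xi_0\wedge\dots\wedge\dd\xi_j\wedge\dd\zeta_j\wedge\dd u_{j+1}\wedge\dots\wedge\dd u_m&&(0\leq j\leq m),\\
R_j&:=(-1)^j\,\dd\xi_0\wedge\dots\wedge\dd\xi_{j-1}\wedge\alpha_j\wedge\dd u_{j+1}\wedge\dots\wedge\dd u_m&&(1\leq j\leq m),\\
\omega_0&:=\theta\wedge\dd u_1\wedge\dots\wedge\dd u_m-\re(R_1+\dots+R_m).
\end{align*}
The form $\omega_0$ has weight $p(p-1)$ and restricts to the volume form of $\V$. Since $\dd\alpha_j=\dd\xi_j\wedge\dd\zeta_j-\dd\zeta_{j-1}\wedge\dd u_j$, we have $\dd R_j=P_j-P_{j-1}$. The first term of $\omega_0$ has differential $-\re P_0$. Therefore
\begin{equation}\label{eq:domega}
\dd\omega_0=-\re\big(\dd\xi_0\wedge\dots\wedge\dd\xi_m\wedge\dd\zeta_m\big).
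\end{equation}

To obtain a Carnot group, let $\mathfrak n$ be the span of the elements $X\otimes z^l$ with $X\in\mathfrak f_j$ and $0\leq l<j$. It is a subalgebra of $\mathfrak f\otimes\R[z]$. Let $\mathfrak g:=\R D\ltimes\mathfrak n$, where $D$ acts as $\dd/\dd z$. Give $D$ weight $1$ and $X\otimes z^l$ weight $j-l$. Then $[D,V_i]=V_{i+1}$ for every $i$, so $\mathfrak g$ is the Lie algebra of a Carnot group $\G$. The constants form a copy of $\mathfrak f$ that commutes with $D$. Thus $\R\times\mathbb F$ is a homogeneous subgroup of $\G$, and we set
\[
\W:=\R\times\V\in\Gr(h),\qquad h=p(p-1)+1 .
\]

\begin{lemma}\label{lem:ordW}
We have $\ord\W\geq p$.
\end{lemma}

\begin{proof}
Let $D^*$ be the closed covector with kernel $\mathfrak n$ and $D^*(D)=1$. Let $\ev\colon\mathfrak g\to\mathfrak f$ be the linear map that kills $D$ and evaluates at $z=0$ on $\mathfrak n$. It preserves weights, and it is a homomorphism on $\mathfrak n$. Hence the $p$-form $\omega:=D^*\wedge\ev^*\omega_0$ is adapted to $\W$, and $\dd\omega=-D^*\wedge\ev^*\dd\omega_0$.

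Since $\ev(V_p)=\mathfrak f_p$, formula \eqref{eq:domega} shows that $\dd\omega$ is zero as soon as one of its $p+1$ arguments lies in $V_p$. By (F1), the Lie algebra $\mathfrak w'$ of a subgroup near $\W$ meets $V_p$ in a hyperplane of $\mathfrak w'$. If two arguments of $\dd\omega$ lie in $\mathfrak w'$, then a nontrivial combination of them lies in $V_p$, and the result is zero.
\end{proof}

\subsection{The oscillating surface}

For $u\in\R^{p-1}$ put $\Lambda(u):=u_0+\dots+u_m$. Let $e_0$ be the first basis vector, and let $\Pi u:=\Lambda(u)e_0$, so that $\Pi^2=\Pi$. Given $\eps\in(0,1/2)$ and a sign $\pm$, let $\Gamma(u)\in\mathbb F$ be the point with coordinates $u$, $b=0$, and
\[
\zeta_m=\eps e^{\mathrm iu_0},\qquad\xi_j=\eps e^{\mathrm iu_j},\quad\zeta_{j-1}=-\mathrm i\,\xi_j\zeta_j\quad(1\leq j\leq m),\qquad\xi_0=\pm\mathrm i\,\eps\,\overline{\zeta_0}/|\zeta_0| .
\]
In particular $\zeta_0=(-\mathrm i)^m\eps^{p-1}e^{\mathrm i\Lambda(u)}$. The point $u^{-1}\Gamma(u)$ has only $\xi$ and $\zeta$ coordinates, so
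\begin{equation}\label{eq:B1}
d(u,\Gamma(u))\leq C .
\end{equation}

Let $v=u'-u\neq0$ and $\rho:=|v|^{1/p}$. The coordinates of $\Gamma(u)^{-1}\Gamma(u')$ are as follows.
\begin{itemize}
\item The $u$ coordinates are $v\pm\eps^p\sin(\Lambda(v))\,e_0$.
\item The $\xi$ and $\zeta$ coordinates are $O(\eps\min\{1,|v|\})$. Their weights lie between $1$ and $p-1$.
\item The coordinate $b_j$ is $-\xi_j\zeta_j(e^{\mathrm iv_j}-1-\mathrm iv_j)=O(\eps^2\min\{|v|,|v|^2\})$, where $\xi_j$ and $\zeta_j$ are evaluated at $u$. Its weight lies between $p+1$ and $2p-2$.
\end{itemize}
Put $\varpi(\rho):=\min\{\rho,1/\rho\}$. We deduce that, in coordinates,
\begin{equation}\label{eq:B2}
\delta_{1/\rho}\big(\Gamma(u)^{-1}\Gamma(u')\big)=\rho^{-p}v+O(\eps^p)\,e_0+O(\eps\,\varpi(\rho)),
\end{equation}
and that, uniformly in $u$,
\begin{equation}\label{eq:B3}
d\big(\Gamma(u'),\ \Gamma(u)\cdot(\mathrm{Id}\pm\eps^p\Pi)v\big)=o(\rho)\qquad\text{as }\rho\to0 .
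\end{equation}

\subsection{The measure}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: amplitudes and signs.} The function $G_0(t):=\sup_{0<s\leq t}G(s)/s^p$ tends to zero with $t$. Choose uniformly small numbers $\eps_k>0$, $k\geq0$, such that
\begin{equation}\label{eq:eps}
\eps_k\to0,\qquad\sum_k\eps_k^p=\infty,\qquad\sum_k\eps_k^p\,G_0(\sqrt{\eps_k})<\infty .
\end{equation}
For instance, take $t_j\to0$ with $G_0(\sqrt{t_j})\leq2^{-j}$, and repeat $\lceil t_j^{-p}\rceil$ times the value $t_j$. Put $a_0:=1$ and $a_{k+1}:=(1\pm\eps_k^p)a_k$. We use the plus sign until $a_k\geq2$, then the minus sign until $a_k\leq1$, and so on. Then $a_k\in[1/2,3]$, $\liminf a_k=1$ and $\limsup a_k=2$. The matrices $A_k:=\mathrm{Id}+(a_k-1)\Pi$ satisfy
\[
\det A_k=a_k,\qquad A_{k+1}=(\mathrm{Id}\pm\eps_k^p\Pi)A_k .
\]
Let $\Gamma_k$ be the surface with amplitude $\eps_k$ and with the $k$-th sign.

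\emph{Step 2: the iteration.} We construct finite families $\mathcal Q_k$ of disjoint closed congruent cubes in $\R^{p-1}$, numbers $s_k>0$, and maps $f_k$ that on each $Q\in\mathcal Q_k$ have the form $f_k(u)=g_Q\cdot A_ku$ with $g_Q\in\mathbb F$. We start from the unit cube, $s_0:=1$ and $f_0(u):=u$. Given stage $k$, put
\[
\tilde f_k(u):=g_Q\cdot\delta_{s_k}\Gamma_k(s_k^{-p}A_ku)\qquad\text{for }u\in Q\in\mathcal Q_k .
\]
By \eqref{eq:B1}, $d(f_k,\tilde f_k)\leq Cs_k$. Divide each $Q$ into equal cubes of side $\ell_{k+1}^p$, where $\ell_{k+1}\leq\eps_ks_k$ is to be chosen, and shrink each of them about its centre by the factor $1-2^{-k-1}$. This gives $\mathcal Q_{k+1}$. Two of the new cubes inside $Q$ are at Euclidean distance at least $\sigma_{k+1}^p:=2^{-k-1}\ell_{k+1}^p$. Put $s_{k+1}:=\eps_k\sigma_{k+1}$, and on a new cube with centre $\bar u$ define
\[
f_{k+1}(u):=\tilde f_k(\bar u)\cdot A_{k+1}(u-\bar u).
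\]
By \eqref{eq:B3}, $d(f_{k+1},\tilde f_k)=o(\ell_{k+1})$, while $s_{k+1}/\ell_{k+1}$ does not depend on $\ell_{k+1}$. So we can choose $\ell_{k+1}$ such that $d(f_{k+1},\tilde f_k)\leq s_{k+1}$.

The set $S:=\bigcap_k\bigcup\mathcal Q_k$ is compact and has positive Lebesgue measure. On $S$ the maps $f_k$ converge uniformly to a map $f$, and
\begin{equation}\label{eq:approx}
d(f,\tilde f_k)\leq Cs_{k+1}=C\eps_k\sigma_{k+1}.
\end{equation}
We let $\phi$ be the image of the Lebesgue measure on $\R\times S$ under the map $(t,u)\mapsto(t,f(u))\in\R\times\mathbb F\subseteq\G$.

\emph{Step 3: a two-point estimate.} Let $u,u'\in S$ lie in the same cube of $\mathcal Q_k$ and in different cubes of $\mathcal Q_{k+1}$, and put $\rho:=|u'-u|^{1/p}$. Then $\rho\geq\sigma_{k+1}\geq s_{k+1}$, and $\rho\leq Cs_{k-1}$ if $k\geq1$. After dilation by $1/\rho$, the errors in \eqref{eq:approx} have Euclidean size at most $C\eps_k\sigma_{k+1}/\rho$. Together with \eqref{eq:B2}, this gives
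\begin{equation}\label{eq:twopoint}
\delta_{1/\rho}\big(f(u)^{-1}f(u')\big)=\rho^{-p}A_k(u'-u)+O(\eps_k^p)\,e_0+O(\eps_k\,\varpi_k(\rho)),
\end{equation}
where $\varpi_k(\rho):=\varpi(\rho/s_k)+\varpi(\rho/\sigma_{k+1})$. The constants do not depend on the sequence $\eps_k$. If this sequence is small enough, $d(f(u),f(u'))$ is therefore comparable to $|u-u'|^{1/p}$. In particular $\phi(B(x,r))\leq Cr^h$.

\emph{Step 4: tangents and densities.} For small $r$, define $k(r)$ by $s_{k(r)+1}<r\leq s_{k(r)}$. Recall that $s_{k+1}/s_k\to0$. If $\rho/r$ stays in a compact subset of $(0,\infty)$ and $r$ is small, then the index in \eqref{eq:twopoint} satisfies $|k-k(r)|\leq2$. Since $A_{k+1}-A_k\to0$, it follows that
\[
\delta_{1/r}\big(f(u)^{-1}f(u+r^pv)\big)-A_{k(r)}v\to0\qquad\text{as }r\to0,
\]
uniformly for bounded $v$ such that $u+r^pv\in S$. Let $u$ be a Lebesgue density point of $S$, and let $x=(t,f(u))$. Changing variables, we see that $a_{k(r)}\phi_{x,r}$ converges weakly to the Lebesgue measure of $\W$. Hence $\phi$ is $\Ph$-rectifiable with tangent $\W$, and $\Theta^{h,*}(\phi,x)=2\,\Theta^h_*(\phi,x)$ by (F3).

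\emph{Step 5: the $\beta$-numbers.} Let $y=(t',f(u'))\in B(x,r)$, so that $\rho\leq Cr$. The first two terms on the right of \eqref{eq:twopoint} lie in $\V$. So the distance of $\delta_{1/r}(x^{-1}y)$ from $\W$ is at most
\[
C\,(\rho/r)\,\eps_k\varpi_k(\rho)\leq C\eps_k\varpi_k(r).
\]
Thus $\beta_q(x,r)\leq C\sup_k\eps_k\varpi_k(r)$ for every $q\geq1$. Since $\varpi_k\leq2$ and $\int_0^\infty\varpi_k(r)^p\,\dd r/r\leq C$, we conclude from \eqref{eq:eps} that
\[
\int_0^1G(\beta_q(x,r))\,\frac{\dd r}{r}\leq\sum_k\int_0^\infty G(C\eps_k\varpi_k(r))\,\frac{\dd r}{r}\leq C\sum_k\eps_k^p\,G_0(C\eps_k)<\infty .
\]

It remains to compute the order of $\W$, which is at least $p$ by Lemma \ref{lem:ordW}. If it were larger, the measure constructed for $G(t)=t^{p+1}$ would have density by Theorem \ref{thm:dini}, contrary to Step 4. Hence $\ord\W=p$.
\end{proof}

\end{document}
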